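\documentclass[aps,pra,notitlepage,onecolumn,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Universal semantic embedding for quantum algorithms in logarithmic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Rossi and Chuang showed that nesting antisymmetric quantum signal processing (QSP) protocols composes the polynomials they embed. Their construction needs no extra space, but it excludes most bounded polynomials, and the usual remedy spends a fresh ancilla qubit at every stage.
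This work determines, to within one qubit, the space needed to nest arbitrary bounded real polynomials exactly.
Over a block encoding of a Hermitian matrix with $a$ ancillas, any $k$ such polynomials can be nested as black boxes using $\lceil\log_2(2^a+k)\rceil$ ancillas in total, with no loss of normalization and with query count equal to the product of the degrees.
Conversely, every modular compiler needs at least $\log_2(2^a+k/2)$ ancillas, whatever its gates and however many queries it makes. For real circuits the dimension $2^a+k$ is exactly optimal.
Bounds that agree to within one qubit also hold for formulas built from compositions, products and positive linear combinations of independent inputs. The lower bounds follow from analytic continuation and the Borsuk--Ulam theorem.
We also find the exact cost of a single module that must accept every block encoding: it is free if its polynomial is, up to sign, that of an antisymmetric protocol, and it costs exactly one dimension otherwise.
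\end{abstract}

\maketitle

\section{Introduction}

\noindent A subroutine is useful to the extent that its caller can ignore its insides. Quantum signal processing (QSP) \cite{lc17} and quantum singular value transformation (QSVT) \cite{gslw} suggest a particularly clean interface, in which a circuit simply stands for the polynomial it applies. Rossi and Chuang \cite{rc} asked when this interface survives nesting, so that substituting one circuit for the oracle of another composes the two polynomials. They named the property \emph{semantic embedding} and established it for protocols with antisymmetric phases.

That answer covers a narrow class. Write
\begin{equation}
\cP=\{f\in\R[y] : |f(y)|\le 1 \text{ for all } y\in[-1,1]\}
\end{equation}
for the polynomials one would like to use. Let $\cA\subset\cP$ consist of the nonconstant $f$ of definite parity such that
\begin{equation}\label{eq:A}
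|f(y)|\ge1 \text{ for real } |y|\ge1,
\qquad\text{and, if $f$ is even,}\qquad
|f(iy)|\ge 1 \text{ for real } y .
\end{equation}
Up to a sign, $\cA$ is the class reached by antisymmetric protocols (\cite[Thm.~II.1]{rc} together with \cite[Thm.~4]{gslw}). It contains neither $y/2$, nor $y^2$, nor the Newton--Schulz step $(3y-y^3)/2$, nor any polynomial of mixed parity.

Leaving $\cA$ is easy if space is free. One ancilla qubit extracts the real part of a QSVT polynomial \cite{gslw}. This qubit is still occupied while the inner circuit runs, however, so $k$ nested stages hold $k$ qubits. Alternatively one can multiply out $f_k\circ\cdots\circ f_1$ and compile it in one piece. This takes constant space, but it destroys the subroutines that semantic embedding was meant to preserve. We ask how much space modularity really costs. The answer is about $\log_2k$ qubits.

\begin{remark}[Adding workspaces instead of multiplying them]
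An ancilla qubit doubles the workspace. An outer stage does not need this much. It needs one basis state in which amplitude can wait while the inner circuit runs. The inner circuit never touches that state, so $k$ stages need $k$ basis states. The harder half of this work shows that no scheme, however it shares or recycles its workspace, can manage with fewer than $k/2$. $\square$
\end{remark}

\subsection{Problem statement}

Since the relevant resource is finer than a qubit, we count dimensions.

\begin{definition}[Width]
Let $E$ be a finite-dimensional Hilbert space. A unitary $U$ on $\C^D\otimes E$ \emph{block-encodes} the matrix $\tau(U)=(\langle0|\otimes I)\,U\,(|0\rangle\otimes I)$. We call $D$ its \emph{width} and the basis states of $\C^D$ its \emph{levels}. An encoding with $a$ ancilla qubits has width $2^a$, and width $D$ fits in $\lceil\log_2D\rceil$ ancillas. Input encodings have width at least two. $\square$
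\end{definition}

\begin{definition}[Template]
A \emph{template} of width $D$ is a finite product of gates and calls. A \emph{gate} is any fixed unitary on $\C^D$. A \emph{call} to an argument $V$ is an operator $(V^{\pm1}\otimes I_m)\oplus I$ of width $D$, for any $m\geq 1$ that fits. Because gates are arbitrary, this includes controlled calls and calls on any register. $\square$
\end{definition}

Rossi and Chuang single out three operations on embedded functions: composition, product and linear combination. We treat all three.

\begin{definition}[Formulas and modular compilers]\label{def:compiler}
A \emph{formula} is a rooted tree with block encodings at its leaves and three kinds of inner node:
\emph{polynomial nodes} $A\mapsto f(A)$ with $f\in\cP$;
\emph{product nodes} $(A_1,A_2)\mapsto A_1A_2$;
and \emph{sum nodes} $(A_1,A_2)\mapsto\alpha A_1+\beta A_2$ with real weights, $|\alpha|+|\beta|\le1$.
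A \emph{chain} has only polynomial nodes. The \emph{shape} of a formula records the tree, the weights and the leaf widths, but not the polynomials.

A \emph{modular compiler} for a shape assigns a template to each inner node. The template may depend on the node, on the widths of its arguments and on the polynomial at that node, but not on the other polynomials. The compiler is \emph{correct} if the circuit at the root always block-encodes the value of the formula exactly. Its \emph{width} is the largest width attained at the root. $\square$
\end{definition}

The problem is to find the least width of a correct modular compiler. The definition is deliberately permissive. Intermediate circuits need not block-encode anything, and a template may exploit the particular way in which the compiler builds its arguments. This strengthens the lower bounds. Our construction meets the stricter requirement of \cite{rc}, namely that the square
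\begin{equation}\label{eq:square}
\begin{tikzcd}
U \arrow[r,mapsto,"\cM_f"] \arrow[d,mapsto,"\tau"'] & \cM_f[U] \arrow[d,mapsto,"\tau"]\\
A \arrow[r,mapsto,"f"] & f(A)
\end{tikzcd}
\end{equation}
commutes for every block encoding $U$ of a Hermitian matrix $A$. In categorical language, $\tau$ is a natural transformation from the action of words in $\cP$ on circuits to their action on matrices.

\subsection{Prior work}

Exact nesting without extra space is due to Rossi and Chuang \cite{rc} and, independently, to Mizuta and Fujii \cite{mf}. Both stay within $\cA$. Rossi, Ceroni and Chuang \cite{rcc} go further by correcting the output of each module, and Vasconcelos and Gily\'en \cite{vg} show how to uncompute all but one ancilla of a block encoding. Both procedures are approximate. For signals at distance $\delta$ from $\pm1$, each use multiplies the query count by roughly $\delta^{-1}\log(1/\varepsilon)$.

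For a single stage, parity restrictions have been lifted in several ways, notably by generalized QSP \cite{mw}, and ans\"atze with more than two levels appear in \cite{laneve}. Wang, Zhuang, Dou, Chen and Guo \cite[Prop.~16]{wang} recently showed that every $f\in\cP$ of degree $d$ takes exactly $d$ queries when calls can be bypassed. We therefore claim no novelty for the query count of one stage. Their model does not charge for workspace, and we give our own derivation because nesting depends on the exact layout. The derivation uses the familiar completion and degree-reduction method \cite{gslw,haah}. Our product and sum nodes are direct-sum versions of the compression gadget \cite{lw} and of linear combination of unitaries \cite{cw}. Recent multivariate frameworks \cite{low,shen,gj,wang} characterize and synthesize a target polynomial given as a whole, whereas Definition~\ref{def:compiler} forbids the compiler to see it as a whole.

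The earlier space lower bounds known to us restrict either the circuit or the signal. Logarithmic bounds hold for products \cite[Thm.~3]{vg} and for linear combinations \cite[App.~E]{chak} within particular circuit families. Gao and Ji \cite{gj} bound the ancilla dimension for polynomials in free noncommuting reflections. Our bounds hold for arbitrary gates, any number of queries and scalar signals, and they apply to composition. The idea of bounding the length of a sum of squares by the Borsuk--Ulam theorem comes from Dai, Lam and Peng \cite{dlp}.

\subsection{Summary of results and open problems}

Section~\ref{sec:qsp} gives a three-level protocol for every $f\in\cP$. Section~\ref{sec:qsvt} lifts it to block encodings and shows that widths add under nesting. Section~\ref{sec:opt} contains the two main converses: the exact cost of one module (Theorem~\ref{thm:rigid}) and a lower bound for all modular compilers (Theorem~\ref{thm:lower}). Section~\ref{sec:apps} gives applications, including a bound that tolerates error. Table~\ref{tab} summarizes the case of chains. Longer proofs are in the appendices.

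\begin{table}[htpb]
\centering
\begin{tabular}{l l l l}
Method & Polynomials & Calls per stage\quad & Ancillas after $k$ stages\\\hline
Antisymmetric nesting \cite{rc} & $\cA$ & $d$ & $a$\\
Nested QSVT \cite[Cor.~18]{gslw} & definite parity & $d$ & $a+k$\\
Nested QSVT \cite[Thm.~56]{gslw}\quad & any parity, $|f|\le1/2$\quad & $O(d)$ & $a+2k$\\
Theorem~\ref{thm:nest} & all of $\cP$ & $d$ & $\lceil\log_2(2^a+k)\rceil$\\
Theorem~\ref{thm:lower} (lower bound) & all of $\cP$ & unrestricted & $\lceil\log_2(2^a+k/2)\rceil$
\end{tabular}
\caption{Exact nesting of $k$ polynomials of degree $d$ over a block encoding with $a$ ancillas.}
\label{tab}
\end{table}

Three questions remain open. With complex gates our bounds on the width differ by a factor of up to two, and we do not know which is closer to the truth. The bound for composition concerns exact compilers, and we have a version with error only for multilinear functions of oracles. Finally, we do not analyze the numerical stability of computing the angles.

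\section{Universal semantic embedding for QSP}\label{sec:qsp}

We add one spare level to the qubit of standard QSP. The oracle ignores this level, and the programmable gates rotate amplitude into and out of it.

\begin{definition}[Three-level protocol]\label{def:three}
For $y\in[-1,1]$ and $\phi\in\R$ let
\begin{equation}
R(y)=\begin{bmatrix} y&\sqrt{1-y^2}&0\\ \sqrt{1-y^2}&-y&0\\0&0&1\end{bmatrix},
\qquad
G(\phi)=\begin{bmatrix}\cos\phi&0&-\sin\phi\\0&1&0\\ \sin\phi&0&\cos\phi\end{bmatrix}.
\end{equation}
The protocol with angles $\Phi=(\phi_0,\dots,\phi_d)$ is $G(\phi_d)R(y)\cdots G(\phi_1)R(y)G(\phi_0)$. $\square$
\end{definition}

Starting from $|0\rangle$, the state always has the form $(p,\,q\sqrt{1-y^2},\,r)$ with $p,q,r\in\R[y]$, and we record it as the triple $(p,q,r)$. The two operations act by
\begin{align}
R&:(p,q,r)\mapsto\big(yp+(1-y^2)q,\;p-yq,\;r\big),\label{eq:R}\\
G(\phi)&:(p,q,r)\mapsto(p\cos\phi-r\sin\phi,\;q,\;p\sin\phi+r\cos\phi).\label{eq:G}
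\end{align}

\begin{theorem}[Every bounded polynomial has a three-level protocol]\label{thm:three}
For each $f\in\cP$ of degree $d$ there is $\Phi\in\R^{d+1}$ whose protocol has top-left entry $f(y)$. If $f$ has definite parity, one can take $\phi_j\in\{0,\pi\}$ for all $j\not\equiv d \pmod 2$. The angles follow from one Fej\'er--Riesz factorization and $O(d^2)$ arithmetic operations. The proof is in Appendix~\ref{app:upper}. $\square$
\end{theorem}

\begin{example}[A cubic outside $\cA$]\label{ex:ns}
The polynomial $(3y-y^3)/2$ equals $9/16$ at $y=3/2$, so it violates Eq.~\eqref{eq:A}. It has the angles $(\pi,-\pi/3,\pi,\pi/3)$. Indeed, after the first, second and third rotations the triples are
\begin{equation}
(-1,0,0),\qquad
\big(-\tfrac12y,\,-1,\,\tfrac{\sqrt3}{2}y\big),\qquad
\big(1-\tfrac12y^2,\,\tfrac12y,\,-\tfrac{\sqrt3}{2}y\big).
\end{equation}
The last call gives $(\frac32y-y^3,\,1-y^2,\,-\frac{\sqrt3}{2}y)$, and $G(\pi/3)$ turns the first entry into $(3y-y^3)/2$. $\square$
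\end{example}

The gates $G(\phi)$ never act on the middle level. The protocol therefore does not need to know in which direction the oracle sends the amplitude that leaves $|0\rangle$. This is the property that allows nesting.

\section{Universal semantic embedding for QSVT}\label{sec:qsvt}

For a square matrix with singular value decomposition $A=\sum_i\sigma_iu_iv_i^\dagger$, recall that $f^{SV}(A)$ is $\sum_if(\sigma_i)u_iv_i^\dagger$ for odd $f$ and $\sum_if(\sigma_i)v_iv_i^\dagger$ for even $f$. For real polynomials of definite parity, $g^{SV}(f^{SV}(A))=(g\circ f)^{SV}(A)$.

\begin{definition}[Module]
Let $U$ have width $D$, and let $f$ and $\Phi$ be as in Theorem~\ref{thm:three}. Adjoin a level $|D\rangle$ on which $U$ acts as the identity, and let $G(\phi)$ be the rotation of Eq.~\eqref{eq:G} between the levels $|0\rangle$ and $|D\rangle$. The \emph{module} of $f$ is the template of width $D+1$
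\begin{equation}
\cM_f[U]=G(\phi_d)\,U^{(-1)^{d-1}}\cdots\,G(\phi_2)\,U^{\dagger}\,G(\phi_1)\,U\,G(\phi_0),
\end{equation}
in which the calls alternate between $U$ and $U^\dagger$. $\square$
\end{definition}

\begin{theorem}[Modules are semantic]\label{thm:lift}
Let $U$ be any block encoding of $A$. If $A$ is Hermitian, then $\cM_f[U]$ block-encodes $f(A)$ for every $f\in\cP$, so the square \eqref{eq:square} commutes. If $f$ has definite parity, then $\cM_f[U]$ block-encodes $f^{SV}(A)$ for every $A$. The proof is in Appendix~\ref{app:upper}. $\square$
\end{theorem}

The theorem assumes nothing about $U$ outside its top-left block. In particular, $U$ may be the output of other modules.

\begin{theorem}[Widths add]\label{thm:nest}
Take a formula with leaves of widths $D_1,\dots,D_n$, with $k$ polynomial nodes and with $\ell$ sum nodes. Suppose that each polynomial node either has a Hermitian argument, or has definite parity and is read as $f^{SV}$. There is a correct modular compiler with real gates and width
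\begin{equation}\label{eq:upper}
1+\sum_{i=1}^n(D_i-1)+k+\ell .
\end{equation}
Each leaf is called a number of times equal to the product of the degrees of the polynomials above it. In particular, a chain of $k$ polynomials over an encoding with $a$ ancillas has width $2^a+k$.
\begin{proof}
We use induction on the tree. A polynomial node adds one level, by Theorem~\ref{thm:lift}.

At a product node, let $V_1,V_2$ have widths $B_1,B_2$. Let them share the level $|0\rangle$ and otherwise act on disjoint sets of levels. Amplitude that $V_2$ moves out of $|0\rangle$ is untouched by $V_1$. Hence $V_1V_2$ block-encodes $\tau(V_1)\tau(V_2)$ in width $B_1+B_2-1$.

At a sum node, form $V_1\oplus V_2$, of width $B_1+B_2$, and let $G$ rotate between the zero levels of the two summands. Then $G(-\phi')(V_1\oplus V_2)G(\phi)$ block-encodes $\cos\phi\cos\phi'\,\tau(V_1)+\sin\phi\sin\phi'\,\tau(V_2)$. Choose $\cos(\phi-\phi')=\alpha+\beta$ and $\cos(\phi+\phi')=\alpha-\beta$, which is possible because $|\alpha|+|\beta|\le1$.

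Product and sum nodes call each argument once, which gives the query count.
\end{proof}
\end{theorem}

Controls do not accumulate along a chain, because every gate of an inner stage already acts trivially on the spare levels of the outer stages. On $m=\lceil\log_2(2^a+k)\rceil$ ancillas, an oracle call is $U^{\pm 1}$ conditioned on the top $m-a$ qubits being zero. (If only a singly controlled $U$ is supplied, one reusable flag qubit computes this condition.) Each rotation takes $O(m)$ elementary gates \cite{barenco}. When all degrees $d_j$ are at least two, the number of rotations is $\sum_j(d_j+1)\prod_{i>j}d_i\le3\prod_jd_j$. So a single qubit added to the ancillas of the oracle supports every depth up to $2^a$, at a cost of $O(a)$ gates per query.

\begin{remark}[Uncontrolled oracles]
If every polynomial in a chain has definite parity, then $a+\lceil\log_2(k+1)\rceil$ ancillas suffice with no controlled calls. Adjoin a counter $\C^{k+1}$, let $U$ act for all counter values, and use $|0^a\rangle|j\rangle$ as the spare level of stage $j$. Every second gate of that stage only changes signs, and we defer its sign on the spare level to the next rotation. The circuit $V$ of stage $j-1$ preserves the sector with counter value $j$. Between consecutive rotations that sector therefore undergoes $V^\dagger V$ or $VV^\dagger$, which is the identity. For odd degree the spare level is empty during the unpaired first call. The proof of Theorem~\ref{thm:lift} then applies as it stands. $\square$
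\end{remark}

\section{Optimality of the embedding}\label{sec:opt}

In this section $E=\C$. Lower bounds for scalars also bind matrix compilers, and for scalars our templates allow every unitary gate. Let $\mathcal B_D$ be the set of $D\times D$ unitaries with real top-left entry.

Rossi and Chuang argue that antisymmetry is forced within the single-qubit ansatz \cite[Cor.~II.4.1]{rc}. The next theorem drops the ansatz and the restriction to one qubit.

\begin{theorem}[Exact cost of one module]\label{thm:rigid}
Let $D\ge2$ and let $f\in\cP$ be nonconstant. The least width of a template that maps every $U\in\mathcal B_D$ to a block encoding of $f(\tau(U))$ is
\begin{equation}
D\quad\text{if } f\in\cA,\qquad\qquad D+1\quad\text{if } f\notin\cA .
\end{equation}
For $D\geq3$, any such template of width $D$ is a QSVT sequence once trivially cancelling calls are removed. That is, its calls alternate, its interior gates have the form $\alpha\oplus\delta I$, and its end gates preserve the level $|0\rangle$. The proof is in Appendix~\ref{app:rigid}. $\square$
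\end{theorem}

Applying this at each stage gives an exact count.

\begin{corollary}\label{cor:typed}
Suppose that each stage of a chain must accept every encoding of a real scalar of its input width. Starting from width $D$, the least final width for nonconstant $f_1,\dots,f_k\in\cP$ is exactly $D+\#\{j:f_j\notin\cA\}$. $\square$
\end{corollary}

The corollary leaves a loophole. A compiler only has to handle the encodings that it produces itself, and these might be special enough to allow levels to be reused. This is exactly how antisymmetric protocols work. The main lower bound shows that for general polynomials the loophole is worth at most one qubit.

\begin{theorem}[Lower bound for all modular compilers]\label{thm:lower}
Take a shape with leaves of widths $D_1,\dots,D_n$, with $k$ polynomial nodes and with positive weights. Suppose that a modular compiler of width $D$ is correct when the leaves range independently over $\mathcal B_{D_1},\dots,\mathcal B_{D_n}$. Then
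\begin{equation}\label{eq:lower}
D\;\ge\;1+\sum_{i=1}^n(D_i-1)+\frac k2 .
\end{equation}
Two variants hold.
\begin{enumerate}
\item[(a)] If the gates are real, then $D\ge1+\sum_i(D_i-1)+k$, even if correctness is required only for real oracles.
\item[(b)] For a chain that only has to work on the standard single-qubit signal, $D\ge(k+3)/2$. With real gates and the real form of that signal, $D\ge k+2$.
\end{enumerate}
All of these bounds hold even if the polynomial at node $j$ is promised to be $c_jy^{d_j}$, with $d_j\ge1$ fixed in advance and $0<c_j<1$. The proof is in Appendix~\ref{app:lower}. $\square$
\end{theorem}

\begin{corollary}
For every such shape, the compiler of Theorem~\ref{thm:nest} uses at most one qubit more than the best modular compiler. If there are no sum nodes, its width is exactly optimal among compilers with real gates.
\begin{proof}
A tree with $n$ leaves has $\ell\le n-1<\sum_i(D_i-1)$, so the width in Eq.~\eqref{eq:upper} is less than twice the bound in Eq.~\eqref{eq:lower}. For $\ell=0$ it equals the bound in (a).
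\end{proof}
\end{corollary}

By (b), one qubit cannot nest even two general polynomials, and $m$ qubits cannot nest more than $2^{m+1}-3$. Our modules nest $2^m-2$. Compiling the composite polynomial in one piece takes width three at any depth, so the growth in width is entirely the price of modularity.

The idea of the proof is as follows. The first column of the circuit is a real unit vector, one of whose coordinates is the value $F$ of the formula. Modularity makes this vector a polynomial in separate groups of variables, one group for each leaf and each polynomial node. Each group can thus be continued independently to complex values at which $F$ is large. There the remaining coordinates cannot all be real, since their squares sum to $1-F^2$. Their imaginary parts then form an odd map that has no zero on a sphere of high dimension, and such a map needs many components.

\section{Applications in known quantum algorithms}\label{sec:apps}

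\subsection{Recursive sign functions and purification}

Mizuta and Fujii \cite{mf} approximate the matrix sign function by nesting iterations that lie in $\cA$. The simplest iteration, the Newton--Schulz cubic, does not lie in $\cA$. By Example~\ref{ex:ns} it is now a module with closed-form angles. Applying it $k$ times takes $3^k$ queries and $\lceil\log_2(2^a+k)\rceil$ ancillas.

Niklasson's purification of density matrices \cite{nik} repeatedly applies $X\mapsto2X-X^2$ or $X\mapsto X^2$, and chooses between them according to the trace of the current iterate. Each polynomial is thus selected after the inner circuit has been built. In the variable $y=2X-1$ the two steps are $f_\pm(y)=y\pm(1-y^2)/2$. They have mixed parity and norm one, so an embedding that loses normalization would change the iteration. Equations~\eqref{eq:R} and \eqref{eq:G} show directly that $f_\pm$ have the angles
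\begin{equation}
\Phi_+=(\pi/4,\,-\pi/2,\,\pi/4),\qquad \Phi_-=(\pi/4,\,\pi/2,\,-3\pi/4).
\end{equation}
Any $k$ steps therefore run exactly with $2^k$ queries and $k$ spare levels. By Corollary~\ref{cor:typed}, neither iteration can save a level if each step must accept arbitrary encodings. These recursions offer fixed angles and reusable subroutines. We do not claim that they use fewer queries than a directly optimized polynomial.

\subsection{Products and averages of block encodings}

For a product of $n$ block encodings, Eqs.~\eqref{eq:upper} and \eqref{eq:lower} coincide. The least width is exactly $1+\sum_i(D_i-1)$, even with complex gates and repeated or inverse queries. The logarithmic cost found in \cite{vg} for one circuit family is therefore a property of the problem itself. For such functions of oracles the argument also tolerates error. Write $R_\theta=\cos\theta\,\sigma_z+\sin\theta\,\sigma_x$.

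\begin{theorem}[A tradeoff between width, error and queries]\label{thm:approx}
Let $F$ be a multilinear polynomial in $n$ variables with nonnegative coefficients. Suppose that $F(1,\dots,1)=1$ and that $\partial_jF(1,\dots,1)\ge w$ for all $j$. Consider a circuit of width $D<n/2$, with arbitrary gates, that calls each of $R_{\theta_1},\dots,R_{\theta_n}$ at most $\nu\ge1$ times. If its top-left entry is within $\varepsilon$ of $F(\cos\theta_1,\dots,\cos\theta_n)$ for all $\theta\in\R^n$, then
\begin{equation}
\varepsilon\;\ge\;\frac{2w}{e^2\,n\,\nu^2}.
\end{equation}
The proof is in Appendix~\ref{app:lower}. $\square$
\end{theorem}

One has $w=1$ for the product and $w=1/n$ for the average. In both cases, width below $n/2$ forces a number of queries that grows polynomially in $1/\varepsilon$, while width at most $2n$ gives zero error with one query per oracle.

\section{Discussion and conclusion}

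Semantic embedding extends from antisymmetric protocols to every bounded real polynomial, with no error and no additional queries. Its price is one level per module. The antisymmetric polynomials retain a precise role, as the only ones that can be applied to every block encoding for free.

The saving should be kept in proportion. A chain of nonlinear stages makes $Q\ge2^k$ queries, so for stages of bounded degree we reduce the added ancillas from order $\log Q$ to order $\log\log Q$. The more general point is that exact arithmetic on block encodings has a space cost that can be read off from the syntax of a formula. A compiler that sums one number over the tree comes within a qubit of every modular competitor. It would be natural to seek a similar rule for programs that share subexpressions or reuse an oracle at several leaves. Our construction applies to such programs once they are unrolled into trees, but it need not be optimal for them.

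\appendix

\section{Standard results}\label{app:standard}

\emph{QSP} \cite[Thms.~3, 4 and 17, Cor.~8]{gslw}. A nonconstant $f\in\cP$ is the top-left entry of a single-qubit QSP protocol if and only if $f\in\cA$. For such $f$ there is a sequence of alternating calls and gates $e^{i\phi(2|0\rangle\langle0|-I)}$ that maps any block encoding of $A$ to one of $f^{SV}(A)$ of the same width. The diagonal entries of a QSP unitary are $P$ and $P^*$, and the set of attainable $P$ is closed under conjugation and under multiplication by phases. The standard signal $W(x)=e^{i\arccos(x)\sigma_x}$ and its real form are related by $R_{\arccos x}=-ie^{i\pi\sigma_z/4}W(x)e^{i\pi\sigma_z/4}$.

\emph{Fej\'er--Riesz} \cite[Sec.~1.2]{szego}. A nonnegative cosine polynomial of degree at most $m$ equals $|h(e^{i\theta})|^2$ for some $h\in\R[z]$ of degree at most $m$.

\emph{Borsuk--Ulam} \cite{mat}. If $N<m$, every continuous odd map from the sphere in $\R^m$ to $\R^N$ has a zero.

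\emph{Generic coverings} \cite[Ch.~3]{mumford}. Let $Y$ be an irreducible complex affine variety of dimension $b$, and let $u:Y\to\C^b$ be a dominant polynomial map. There is a proper algebraic subset $Z\subset\C^b$ over whose complement $u$ is a finite covering map.

\section{Proofs for the construction}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Call a real triple \emph{normalized} if
\begin{equation}\label{eq:norm}
p^2+(1-y^2)q^2+r^2=1 .
\end{equation}
Its \emph{order} is the least $n\geq 0$ with $\deg p,\deg r\le n$ and $\deg q\le n-1$. The maps $R$ and $G(\phi)$ preserve Eq.~\eqref{eq:norm}. Rotations preserve the order. The map $R$ is its own inverse and raises the order by at most one.

\emph{Completion.} Write $1-f(\cos\theta)^2=|h(e^{i\theta})|^2$ with $h$ real of degree at most $2d$. Expanding in Chebyshev polynomials gives
\begin{equation}
e^{-id\theta}h(e^{i\theta})=r(\cos\theta)+i\sin\theta\;q(\cos\theta),
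\end{equation}
with $r$ and $q$ real, $\deg r\le d$ and $\deg q\le d-1$. Thus $(f,q,r)$ is normalized and has order $d$. If $f$ has definite parity, then $1-f(\cos\theta)^2$ is a cosine polynomial in $2\theta$, so $h$ can be taken even. In that case $r$ has the parity of $d$ and $q$ has the opposite parity.

\emph{Reduction.} Let $(p,q,r)$ be normalized of order $n\ge1$, and let subscripts denote coefficients. The coefficient of $y^{2n}$ in Eq.~\eqref{eq:norm} gives $p_n^2+r_n^2=q_{n-1}^2$. This number is nonzero because $n$ is minimal. Define $\phi_n$ by
\begin{equation}\label{eq:angle}
(p_n,r_n)=q_{n-1}(\cos\phi_n,\sin\phi_n)
\end{equation}
and apply $G(-\phi_n)$. Now $p_n=q_{n-1}\ne0$ and $r_n=0$. The coefficient of $y^{2n-1}$ in Eq.~\eqref{eq:norm} gives $p_np_{n-1}=q_{n-1}q_{n-2}$, where $q_{-1}=0$. Hence $p_{n-1}=q_{n-2}$.

Next apply $R$. The new middle entry $q'=p-yq$ has degree at most $n-2$. The new first entry is $q+yq'$, which has degree at most $n-1$, and $r$ also has degree at most $n-1$. The order is therefore at most $n-1$. It is exactly $n-1$, since applying $R$ again restores order $n$.

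After $d$ steps we reach a triple of order zero, which equals $G(\phi_0)(1,0,0)$ for some $\phi_0$. Reversing the steps gives the protocol. Each step takes $O(d)$ operations.

\emph{Parity.} Suppose that at some order $n\equiv d$ the polynomials $p,r$ have the parity of $d$ and $q$ has the opposite parity. A rotation preserves this pattern. Then $R$ flips the parities of $p$ and $q$ but not that of $r$. So $r_{n-1}=0$, which forces $\phi_{n-1}\in\{0,\pi\}$. This rotation only changes signs, and the next $R$ restores the original pattern.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $u,v\in E$ be unit vectors and let $y$ be real, with $Av=yu$ and $A^\dagger u=yv$. In the Hermitian case take an eigenvector $u=v$. In the other case take a pair of singular vectors. Put
\begin{equation}
g=U|0,v\rangle-y|0,u\rangle,\qquad g'=U^\dagger|0,u\rangle-y|0,v\rangle .
\end{equation}
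These vectors vanish on the levels $|0\rangle$ and $|D\rangle$, so every $G(\phi)$ fixes them. From the definitions, $Ug'=(1-y^2)|0,u\rangle-yg$ and $U^\dagger g=(1-y^2)|0,v\rangle-yg'$. With $p'=yp+(1-y^2)q$ and $q'=p-yq$, it follows that
\begin{equation}
U\big(p|0,v\rangle+qg'\big)=p'|0,u\rangle+q'g,
\qquad
U^\dagger\big(p|0,u\rangle+qg\big)=p'|0,v\rangle+q'g' .
\end{equation}
Let $(w_j,g_j)$ be $(v,g')$ for even $j$ and $(u,g)$ for odd $j$. We claim that on input $|0,v\rangle$ the state after $j$ calls is
\begin{equation}
p\,|0,w_j\rangle+q\,g_j+r\,|D,w_d\rangle,
\end{equation}
where $(p,q,r)$ is the corresponding triple of the three-level protocol, evaluated at $y$. Calls act by Eq.~\eqref{eq:R}, as just shown. The gate $G(\phi_j)$ acts by Eq.~\eqref{eq:G} whenever $w_j=w_d$, and also whenever $\phi_j\in\{0,\pi\}$, since it then mixes nothing. The first condition always holds in the Hermitian case. In the case of definite parity, one of the two conditions holds at every step.

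The final component on the level $|0\rangle$ is thus $f(y)w_d$. The vectors $v$ can be chosen to form a basis of $E$, which proves both statements.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{app:rigid}

Width $D+1$ always suffices by Theorem~\ref{thm:lift}. Width $D$ suffices for $f\in\cA$ by Appendix~\ref{app:standard}, and a call does not fit in a smaller width. It remains to analyze a correct template of width $D$,
\begin{equation}
C_\nu U^{\pm1}C_{\nu-1}\cdots C_1U^{\pm1}C_0 .
\end{equation}
Whenever a multiple of the identity sits between two opposite calls, delete both calls and merge the gates. Repeat until this is no longer possible. Since $f$ is nonconstant, $\nu\geq1$ calls remain. Write each gate in blocks with respect to $\C e_0\oplus\C^{D-1}$, suppressing the index:
\begin{equation}
C_j=\begin{bmatrix}\alpha&\beta^\dagger\\ \kappa&\Delta\end{bmatrix}.
\end{equation}
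Unitarity gives $\|\beta\|=\|\kappa\|$.

\emph{Step 1: the leading coefficient factors.} For a unit vector $\xi\in\C^{D-1}$, let $K_\xi$ be any unitary that fixes $e_0$ and maps $e_1$ to $\xi$. Consider the oracles
\begin{equation}
U=K_\xi(R_\theta\oplus I)K_\zeta^\dagger\in\mathcal B_D,\qquad\tau(U)=\cos\theta .
\end{equation}
Both $U$ and $U^\dagger$ are Laurent polynomials of degree one in $z=e^{i\theta}$. Their coefficients of $z$ are $\frac12(e_0-i\xi)(e_0^\dagger-i\zeta^\dagger)$ and $\frac12(e_0-i\zeta)(e_0^\dagger-i\xi^\dagger)$ respectively. The coefficient of $z^\nu$ in the top-left entry of the circuit is therefore $2^{-\nu}\prod_{j=0}^\nu\Lambda_j(\xi,\zeta)$, where
\begin{equation}
\Lambda_0=\alpha-ix'^\dagger\kappa,\qquad
\Lambda_\nu=\alpha-i\beta^\dagger x,\qquad
\Lambda_j=\alpha-i\beta^\dagger x-ix'^\dagger\kappa-x'^\dagger\Delta x\quad(0<j<\nu).
\end{equation}
Here $x$ and $x'$ each stand for $\xi$ or $\zeta$. If $C_j$ lies between opposite calls, they are the same vector. If it lies between equal calls, one is $\xi$ and the other is $\zeta$.

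\emph{Step 2: no factor vanishes identically.} Multiplying $\xi$ and $\zeta$ by independent phases separates the terms of each factor. The end factors are nonzero because no row or column of a unitary is zero. Between equal calls, $\Lambda_j\equiv0$ would force $C_j=0$. Between opposite calls, it would force $\beta=\kappa=0$ and $x^\dagger\Delta x=\alpha$ for all unit $x$. This means $C_j=\alpha I$, which we have excluded.

The factors are real analytic on a connected product of spheres, so their product is not identically zero. By correctness, $2^{-\nu}\prod_j\Lambda_j$ is the coefficient of $z^\nu$ in $f(\cos\theta)$, which does not depend on $(\xi,\zeta)$. The product is thus a nonzero constant.

\emph{Step 3: each factor has one term.} Fix $(\xi,\zeta)$ and replace it by $(\lambda\xi,\mu\zeta)$ with $|\lambda|=|\mu|=1$. The factors become Laurent polynomials in $\lambda,\mu$ whose product is a nonzero constant, so each is a monomial. By analyticity, all but one of the coefficient functions of each factor vanish identically. There are three cases.
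\begin{itemize}
\item Between equal calls, the four terms of $\Lambda_j$ carry distinct monomials. Then $C_j$ would have only one nonzero block, which is impossible for a unitary. Hence the calls alternate.
\item Between opposite calls, the coefficients are $\alpha-x^\dagger\Delta x$, $\beta^\dagger x$ and $x^\dagger\kappa$. Since $\|\beta\|=\|\kappa\|$, we get $\beta=\kappa=0$ and $\Lambda_j=x^\dagger(\alpha I-\Delta)x$.
\item Each end gate either has $\alpha=0$ or is block diagonal.
\end{itemize}

\emph{Step 4: the case $D\ge3$.} A linear form on $\C^{D-1}$ vanishes at some unit vector, while no factor vanishes anywhere. So both end gates are block diagonal, and $\Lambda_0$ and $\Lambda_\nu$ are constant.

Fix $\zeta$, and let $J$ index the interior factors that depend on $\xi$. By homogeneity, $\prod_{j\in J}\xi^\dagger(\alpha_jI-\Delta_j)\xi$ is a nonzero multiple of $(\xi^\dagger\xi)^{|J|}$ for all $\xi\in\C^{D-1}$. This is a polynomial identity in the independent variables $\xi$ and $\bar\xi$. The form $\xi^\dagger\xi$ is irreducible because $D-1\ge2$. Unique factorization then makes each $\Delta_j$ a multiple of $I$. The same argument applies to the factors that depend on $\zeta$, so the template is a QSVT sequence.

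Now take $U=R_\theta\oplus I$. The calls and the interior gates preserve the span of $e_0$ and $e_1$, where they form a QSP protocol up to a phase. Its top-left entry is $f$ up to a phase, so $f\in\cA$.

\emph{Step 5: the case $D=2$.} The interior gates are diagonal, and each end gate is diagonal or antidiagonal. With $U=R_\theta$, the function $f(\cos\theta)$ is therefore a phase times one entry of a product of copies of $R_\theta$ and diagonal unitaries. Since $R_{-\theta}=\sigma_zR_\theta\sigma_z$, the off-diagonal entries of such a product are odd in $\theta$. But $f(\cos\theta)$ is even and nonzero, so the entry is diagonal. Again $f\in\cA$ by Appendix~\ref{app:standard}. \qed

\section{Proofs of the lower bounds}\label{app:lower}

The gates of a template may depend on its polynomial in an arbitrary, even discontinuous, way. We handle this by passing to Zariski closures. For $S\subset\R^M$, let $X(S)$ be its Zariski closure in $\C^M$, which is invariant under complex conjugation. Let $c$ denote the first coordinate.

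\begin{definition}[Reach]
The set $S$ has \emph{reach} $m$ if for every $\eta>0$ there is a continuous map $\gamma:\R^m\to X(S)$ such that
\begin{enumerate}
\item[(i)] $\gamma(-s)=\overline{\gamma(s)}$;
\item[(ii)] $|c(\gamma(s))|$ is bounded away from zero and tends to infinity as $\|s\|\to\infty$;
\item[(iii)] $|\arg c(\gamma(s))|\le\eta$ for all $s$. $\square$
\end{enumerate}
\end{definition}

\begin{lemma}[Reach of a module]\label{lem:module}
If $c$ is positive on $S$ and takes infinitely many values there, then $S$ has reach one.
\begin{proof}
The variety $X(S)$ has finitely many irreducible components, so $c$ is nonconstant on one of them, say $Y$. As for every component of a Zariski closure, $S\cap Y$ is Zariski dense in $Y$. Extend $c$ to a transcendence basis $u=(c,u_2,\dots,u_b)$ of the function field of $Y$, using coordinate functions. Then $u:Y\to\C^b$ is dominant, and so it is a covering map over the complement of a proper algebraic set $Z$. By density there is a point $P\in S\cap Y$ with $u(P)\notin Z$.

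The complex line through $u(P)$ parallel to the first axis is not contained in $Z$, so it meets $Z$ in finitely many points. Choose $0<\eta'<\min(\eta,\pi/2)$ such that the ray in this line with first coordinate $c(P)+se^{i\eta'}$, $s\ge0$, avoids these points. Lift the ray to a path $\gamma$ in $Y$ with $\gamma(0)=P$. Along this path, $|c|\ge\max(c(P),s)$ and $0\le\arg c\le\eta'$.

Set $\gamma(-s)=\overline{\gamma(s)}$. This lies in $X(S)$, and the extended path is continuous at $s=0$ because $P$ is real.
\end{proof}
\end{lemma}

\begin{lemma}[Reach of an oracle]\label{lem:oracle}
Let $\Omega$ be a nonempty open subset of the open unit ball in $\R^m$, and put $y(\xi)=\sqrt{1-\sum_j\xi_j^2}$. The set $S=\{(y(\xi),\,(1+y(\xi))^{-1},\,\xi):\xi\in\Omega\}$ has reach $m$.
\begin{proof}
With the principal square root, this parametrization is holomorphic on the open set of $\xi\in\C^m$ where $1-\sum_j\xi_j^2\notin(-\infty,0]$. The component of this set that contains $0$ contains both the real unit ball and $i\R^m$. A polynomial that vanishes on $S$ therefore vanishes on the image of this whole component, by the identity theorem. Let $\gamma(s)$ be the image of $\xi=is$. It satisfies (i), and its first coordinate $\sqrt{1+\|s\|^2}$ satisfies (ii) and (iii).
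\end{proof}
\end{lemma}

\begin{lemma}[Reaches add]\label{lem:bu}
Let $S_1,\dots,S_b$ have reaches $m_1,\dots,m_b$ and first coordinates $c_1,\dots,c_b$. Let $F(c_1,\dots,c_b)$ be a polynomial with nonnegative coefficients in which every variable occurs. Suppose that $h_1,\dots,h_N$ are real polynomials in all the coordinates, and that
\begin{equation}\label{eq:sos}
F^2+h_1^2+\dots+h_N^2=1\qquad\text{on } S_1\times\dots\times S_b .
\end{equation}
Then $N\ge m_1+\dots+m_b$.
\begin{proof}
Taking closures one factor at a time extends Eq.~\eqref{eq:sos} to $\prod_jX(S_j)$. Let $m=\sum_jm_j$. Choose the maps $\gamma_j$ with $\eta=\pi/(3\deg F)$, and let $\Gamma:\R^m\to\prod_jX(S_j)$ be their product.

Along $\Gamma$ every monomial of $F$ has argument at most $\pi/3$ in absolute value. Hence
\begin{equation}
\operatorname{Re}F\;\ge\;\tfrac12F(|c_1|,\dots,|c_b|).
\end{equation}
As $\|s\|\to\infty$, the largest $|c_j|$ tends to infinity while all of them stay bounded away from zero. Every variable occurs in $F$, so the right-hand side tends to infinity. Fix a sphere in $\R^m$, centered at the origin, on which $\operatorname{Re}F>1$.

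The $h_l$ have real coefficients and $\Gamma(-s)=\overline{\Gamma(s)}$. So the map $s\mapsto(\operatorname{Im}h_l(\Gamma(s)))_{l\le N}$ is odd. If $N<m$, it has a zero on the sphere by the Borsuk--Ulam theorem. At that point $F^2=1-\sum_lh_l^2$ is real and at most one. Thus $F$ either lies in $[-1,1]$ or is purely imaginary. Both possibilities contradict $\operatorname{Re}F>1$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Place $c_jy^{d_j}$ at the $j$th polynomial node, with $0<c_j<1$.

\emph{Polynomial nodes.} Call the width of a template, together with its sequence of calls, its \emph{skeleton}. There are only countably many skeletons. Work from the leaves to the root. When we reach node $j$, the width of its argument is already fixed, so its template depends only on $c_j$. Some infinite set $I_j\subset(0,1)$ of values then shares one skeleton, and we restrict $c_j$ to $I_j$. For each $c_j\in I_j$, list $c_j$ followed by the real and imaginary parts of all entries of all gates in its template. These lists form a set $S_j$, which has reach one by Lemma~\ref{lem:module}. The templates at product and sum nodes are fixed once the widths of their arguments are.

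\emph{Leaves.} At leaf $i$, choose a real subspace $L_i\subset\C^{D_i-1}$ of real dimension $m_i$, and use the oracles
\begin{equation}\label{eq:leaf}
U(\xi)=\begin{bmatrix}y&\xi^\dagger\\ \xi&-I+\dfrac{\xi\xi^\dagger}{1+y}\end{bmatrix},
\qquad \xi\in L_i,\quad\|\xi\|<1,\quad y=\sqrt{1-\|\xi\|^2}.
\end{equation}
This matrix is Hermitian and squares to the identity, so it lies in $\mathcal B_{D_i}$. The real and imaginary parts of its entries are real polynomials in $y$, $(1+y)^{-1}$ and the coordinates of $\xi$ in an orthonormal basis of $L_i$. By Lemma~\ref{lem:oracle}, these data form a set of reach $m_i$.

\emph{The root.} All skeletons are now fixed. The root circuit is therefore one fixed product of gates, oracles and their adjoints, of some width $D'\le D$. The real and imaginary parts of its entries are real polynomials on the product of the sets above.

By correctness, its top-left entry is the value $F$ of the formula. This is a polynomial in the $c_j$ and the leaf signals. Its coefficients are nonnegative and every variable occurs in it, because the weights are positive and $d_j\ge1$. The first column of the circuit has norm one. This gives Eq.~\eqref{eq:sos}, with the $h_l$ being the real and imaginary parts of the other $D'-1$ entries of that column. Lemma~\ref{lem:bu} now yields
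\begin{equation}
2(D-1)\ \ge\ k+\sum_im_i,
\qquad\text{and, if the whole circuit is real,}\qquad
D-1\ \ge\ k+\sum_im_i .
\end{equation}
Taking $L_i=\C^{D_i-1}$ proves Eq.~\eqref{eq:lower}. Taking $L_i=\R^{D_i-1}$ proves (a). For (b), take a single leaf with $D_1=2$, $L_1=\R$ and $\Omega=(0,1)$. Then Eq.~\eqref{eq:leaf} is $R_{\arccos y}$, which differs from $W(y)$ only by fixed gates, and $m_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\psi(\theta)\in\R^{2D}$ list the real and imaginary parts of the first column of the circuit, with $\psi_0$ the real part of the top-left entry. Each component is a real trigonometric polynomial of degree at most $\nu$ in each $\theta_j$. The identity $\sum_l\psi_l^2=1$ extends to complex $\theta$.

The map $s\mapsto\operatorname{Im}\psi(is)$ from $\R^n$ to $\R^{2D}$ is odd, and $2D<n$. So for any $\sigma>0$ it has a zero $s$ with $\sum_j|s_j|=\sigma$. At this zero $\psi(is)$ is a real unit vector, and hence $\psi_0(is)\le1$.

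On the other hand, $F$ has nonnegative coefficients and $\cosh s_j\ge1+s_j^2/2$, so
\begin{equation}
F(\cosh s_1,\dots,\cosh s_n)\;\ge\;1+\frac w2\sum_js_j^2\;\ge\;1+\frac{w\sigma^2}{2n}.
\end{equation}
The difference $F(\cos\theta_1,\dots,\cos\theta_n)-\psi_0(\theta)$ has degree at most $\nu$ in each variable and is bounded by $\varepsilon$ on $\R^n$. By the maximum principle, applied one variable at a time, it is bounded by $\varepsilon e^{\nu\sigma}$ at $\theta=is$. Therefore $\varepsilon e^{\nu\sigma}\ge w\sigma^2/(2n)$. Choosing $\sigma=2/\nu$ gives the claim.
\end{proof}

\end{document}
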